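\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\ad}{\operatorname{ad}}

\numberwithin{equation}{section}

\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{cor}[prop]{\bf Corollary}

\begin{document}

\title[Ladder operators]
{Ladder operators and the Veselov-Shabat conjecture: generalized Darboux transformations at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Schr\"odinger operator which is bounded below and has a differential ladder operator, of any order, is asymptotically a harmonic oscillator. The proof factors the ladder operator into two generalized Darboux transformations. We deduce the conjecture of Veselov and Shabat on periodic dressing chains for every odd period, and we find the oscillating term. The result is also applied to superintegrable systems.
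\end{abstract}

\maketitle

\section{Introduction}

The fourth Painlev\'e equation produces Schr\"odinger operators which resemble the harmonic oscillator \cite{VS,Adl}. Consider the system
\begin{equation}
(f_j+f_{j+1})'=f_{j+1}^2-f_j^2+\alpha_j, \qquad j\in \Zint/N\Zint , \label{eq:chain}
\end{equation}
with $N=3$, $\alpha_1+\alpha_2+\alpha_3=2$ and $f_1+f_2+f_3=x$. It is equivalent to the fourth Painlev\'e equation, and it has real solutions such that
\begin{equation}
f_1+f_2=\frac{2x}{3}+r\cos\left(\frac{x^2}{\sqrt3}-\frac{\sqrt3\,r^2}{4}\log x+\theta\right)+o(1) \label{eq:PIV}
\end{equation}
as $x\to+\infty$ (see \cite{IK}). The associated potential $f_1^2-f_1'$ is $x^2/9+O(x)$.

For general $N$, Eq.(\ref{eq:chain}) is the periodic dressing chain of Veselov and Shabat \cite{VS}, also known as the higher Painlev\'e system of type $A^{(1)}_{N-1}$ \cite{NY}. We always assume that the $\alpha_j$ are real and that $\alpha=\alpha_1+\dots+\alpha_N>0$. Choose real numbers $E_j$ $(j\in\Zint)$ with $E_{j+1}=E_j+\alpha_j$, write $\partial=d/dx$, and set
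\begin{equation}
A_j=\partial+f_j,\qquad V_j=f_j^2-f_j'+E_j,\qquad H_j=-\partial^2+V_j . \label{eq:Hj}
\end{equation}
Then $H_j=A_j^*A_j+E_j$ and $H_{j+1}=A_jA_j^*+E_j$, where $*$ is the formal adjoint. Thus $N$ Darboux transformations lead from $H_1$ to $H_1+\alpha$. For $\alpha=0$ and odd $N$ the same system gives the finite-gap potentials. For odd $N$ and positive $\alpha_j$, Veselov and Shabat conjectured that the regular real solutions give potentials with the asymptotics
\begin{equation}
V_j(x)=\frac{\alpha^2x^2}{4N^2}+O(|x|)\qquad (x\to\pm\infty), \label{eq:VS}
\end{equation}
and hence with a spectrum which consists of $N$ arithmetic progressions. The case $N=3$ has been studied by the isomonodromy method \cite{IK} and as a dynamical system \cite{ST}. Already there one meets separatrix solutions with a different behaviour, so we understand Eq.(\ref{eq:VS}) as a statement on generic regular solutions. For $N\geq5$ there are explicit families, such as the rational solutions classified in \cite{GGM}, but we know of no proof of Eq.(\ref{eq:VS}) for the generic solution.

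We treat a more general question. A non-zero differential operator $A$ is called a ladder operator of step $\alpha>0$ for $H=-\partial^2+V$ if
\begin{equation}
AH=(H+\alpha)A . \label{eq:ladder}
\end{equation}
An example is $A=A_N\cdots A_1$ for $H=H_1$. In general the first-order factors of a ladder operator may be complex or singular. Our main result (Theorem \ref{thm:main}) is the following. Let $V$ be real and smooth on a half-line $[x_0,\infty)$, let $H$ be bounded below, and let $H$ have a ladder operator of step $\alpha$ and order $N$. Then
\begin{equation*}
V(x)=\frac{\alpha^2x^2}{4M^2}+O(x)\qquad (x\to+\infty)
\end{equation*}
for an integer $M$ such that $1\leq M\leq N$ and $M\equiv N \pmod 2$.

It follows that every real solution of Eq.(\ref{eq:chain}) without poles near $+\infty$ satisfies $f_j=\pm\alpha x/(2M)+O(1)$, where $M$ is the sum of the signs. For odd $N$ we show that $M=N$ outside a set of initial values of measure zero, and that then, after a translation of $x$,
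\begin{equation}
f_j=\frac{\alpha x}{2N}+\sum_{k=1}^{(N-1)/2} r_k\cos\left(\frac{\alpha t_k}{2N}x^2-\frac{Nr_k^2}{2\alpha t_k}\log x+\frac{2\pi jk}{N}+\theta_k\right)+O\left(\frac1x\right), \label{eq:osc}
\end{equation}
with $t_k=\tan(\pi k/N)$ and constants $r_k\geq0$, $\theta_k$. This extends Eq.(\ref{eq:PIV}) to all odd $N$. It proves the conjecture and shows that the error term in Eq.(\ref{eq:VS}) is sharp (Theorem \ref{thm:VS}).

A second application concerns Hamiltonians which separate in Cartesian coordinates and have an additional integral. In the plane they were classified for integrals of third order by Gravel \cite{Gra}, and Marquette, Sajedi and Winternitz \cite{MSW} constructed such systems from one-dimensional operator algebras, among them ladder operators. For smooth potentials with discrete spectrum bounded below, we prove that every additional integral, whatever its order, comes from ladder operators. In the plane the potential is therefore asymptotic, in each quadrant, to an oscillator with commensurable frequencies.

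The method comes from Takemura's work on Heun's equation \cite{Tak} (see also \cite{Cru,AST}). There the annihilator of a finite-dimensional invariant space is used as a generalized Darboux transformation, and the commuting operator of a finite-gap potential is identified with a product of such transformations by looking at its kernel. We factor a ladder operator in the same way, with invariant spaces spanned by solutions which decay at $+\infty$. For large $x$ these transformations depend very weakly on their energies. This allows us to replace $A$, up to a small error, by a chain with equally spaced real energies, and that chain is controlled by the inequality of arithmetic and geometric means.

Section \ref{sec:GDT} contains the estimates for generalized Darboux transformations. We factor ladder operators in section \ref{sec:ladder} and prove the main theorem in section \ref{sec:asym}. Dressing chains are treated in section \ref{sec:chain}, and superintegrable systems in section \ref{sec:super}. Two auxiliary results are proved in the appendices.

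\section{Weyl solutions and generalized Darboux transformation} \label{sec:GDT}

We start from the following known fact. The Wronskian is denoted by $\Wr$.

\begin{prop} \label{prop:GDT} (c.f. \cite{Cru,AST}, \cite[Proposition 2.1]{Tak})
Let $U$ be a finite-dimensional space of functions on an interval which is invariant under $H=-\partial^2+V$, and suppose that its Wronskian $W$ has no zeros. If $L$ is the monic operator of order $\dim U$ with kernel $U$, then $LH=(H-2(W'/W)')L$.
\end{prop}

From now on $V$ is real and smooth on $[x_0,\infty)$, and $H$ is bounded below on $C_0^\infty(x_0,\infty)$. We recall some standard facts of Weyl theory (see \cite[Chapter 9]{Tes}). The operator $H$ is in the limit point case at $+\infty$. Let $\mu=\mu(x)$ be the bottom of the spectrum of $H$ on $(x,\infty)$ with the Dirichlet condition at $x$. For $E\notin[\mu,\infty)$ the equation $H\psi=E\psi$ has a non-zero solution which is square integrable at $+\infty$, called the Weyl solution. It is unique up to a factor and it does not vanish at $x$. Its logarithmic derivative at $x$ has the form
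\begin{equation}
m(E)=\mathrm{const}+\int\left(\frac1{\lambda-E}-\frac{\lambda}{1+\lambda^2}\right)d\rho(\lambda), \label{eq:m}
\end{equation}
where $\rho$ is a positive measure with infinite support in $[\mu,\infty)$ and $\int(1+\lambda^2)^{-1}d\rho<\infty$.

In this section we assume that the Dirichlet spectrum is discrete, that is, $m$ is meromorphic on $\Cplx$. Then $\mu(x)\to\infty$ as $x\to\infty$. By writing $m$ as a quotient of real entire functions without common zeros, we choose the Weyl solution $\psi(E)=\psi(x,E)$ so that it is real entire in $E$ and is a non-zero solution for every $E$.

Let $Z=(z_1,\dots,z_d)$ be a list of complex numbers, and write $|Z|=d$. Commas denote concatenation of lists, and $0^d$ is the list of $d$ zeros. Set
\begin{equation*}
W(Z)=\frac{\Wr(\psi(z_1),\dots,\psi(z_d))}{\prod_{i<j}(z_j-z_i)},\qquad \Phi(Z)=-\frac{W(Z)'}{W(Z)},\qquad W(\emptyset)=1 .
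\end{equation*}
The function $W(Z)$ is entire and symmetric in the $z_i$. Up to a non-zero constant it is the Wronskian of the $H$-invariant space $U_Z$ spanned by the functions $\partial_E^k\psi(z)$, where $z\in Z$ and $k$ is less than the multiplicity of $z$ in $Z$. Where $W(Z)\neq0$, Proposition \ref{prop:GDT} gives an operator $L_Z$ such that
\begin{equation*}
L_ZH=H_ZL_Z,\qquad H_Z=H+2\Phi(Z)' .
\end{equation*}
Since $L_Zf$ is the quotient of the Wronskians of $(U_Z,f)$ and $U_Z$, we have
\begin{equation}
L_Z\psi(E)=\psi_Z(E)\prod_{i}(E-z_i),\qquad \psi_Z(E)=\frac{W(Z,E)}{W(Z)}, \label{eq:psiZ}
\end{equation}
and $H_Z\psi_Z(E)=E\psi_Z(E)$. The classical composition rule for Wronskians gives
\begin{equation}
\frac{\Wr(\psi_Z(y_1),\dots,\psi_Z(y_k))}{\prod_{i<j}(y_j-y_i)}=\frac{W(Z,Y)}{W(Z)},\qquad Y=(y_1,\dots,y_k). \label{eq:comp}
\end{equation}

Define
\begin{equation*}
g=g(Z;a,b)=\frac{W(Z,a)W(Z,b)}{W(Z)W(Z,a,b)} .
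\end{equation*}
Then
\begin{align}
& \Phi(Z,a)-\Phi(Z,b)=(b-a)/g, \label{eq:I}\\
& \Phi(Z,a,b)-\Phi(Z)=g, \label{eq:II}\\
& g'/g=\Phi(Z,a,b)-2\Phi(Z,a)+\Phi(Z)+(b-a)/g . \label{eq:III}
\end{align}
Indeed, take $Y=(a,b)$ in Eq.(\ref{eq:comp}). Division by $\psi_Z(a)\psi_Z(b)$ gives Eq.(\ref{eq:I}). The derivative of the left side is $-\psi_Z(a)\psi_Z(b)$, which gives Eq.(\ref{eq:II}). Eq.(\ref{eq:III}) follows from the definition of $g$ and Eq.(\ref{eq:I}).

As a reference we use the transformations at energy zero. Set
\begin{equation*}
\Phi_j=\Phi(0^j),\qquad \gamma_j=g(0^{j-1};0,0)=\Phi_{j+1}-\Phi_{j-1},\qquad u_j=\gamma_j'/\gamma_j .
\end{equation*}
By Eq.(\ref{eq:III}) we have $u_j=\Phi_{j+1}-2\Phi_j+\Phi_{j-1}$. Hence
\begin{equation}
u_j+u_{j+1}=\gamma_{j+1}-\gamma_j,\qquad 2\Phi_1=\gamma_1-u_1,\qquad V=\Phi_1^2-\Phi_1' . \label{eq:ref}
\end{equation}

The estimates below need no pointwise information on $V$. They rest on a formula of a type familiar from the theory of Stieltjes continued fractions, which is proved in appendix \ref{app:W}. If $z_i\notin[\mu,\infty)$ for all $i$ and $k=\lfloor d/2\rfloor$, then
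\begin{equation}
W(Z)=\tau(Z)\prod_{i=1}^d\psi(z_i),\qquad
\tau(Z)=\frac1{k!}\int\prod_{a<b}(\lambda_a-\lambda_b)^2\prod_{a=1}^k\frac{d\rho(\lambda_a)}{\prod_{i}(\lambda_a-z_i)} . \label{eq:tau}
\end{equation}

\begin{prop} \label{prop:est}
Fix $d\geq1$. There are constants $\epsilon,c>0$, depending only on $d$, with the following properties at all points where $\mu>0$.\\
(i) We have $\gamma_d>0$. If $|Z|=d-1$ and all entries of $(Z,a,b)$ have modulus at most $r\leq\epsilon\mu$, then the Wronskians in $g(Z;a,b)$ do not vanish and
\begin{equation*}
\left|\frac{g(Z;a,b)}{\gamma_d}-1\right|\leq\frac{r}{2\epsilon\mu}.
\end{equation*}
(ii) $\gamma_d\gamma_{d+1}\geq c\mu$.\\
(iii) If $Z$ and $\tilde Z$ are fixed lists of length $d$, then $\Phi(Z)-\Phi(\tilde Z)=O(1/\gamma_d)$ as $x\to\infty$. If in addition $\sum z_i=\sum\tilde z_i$ and $\sum z_i^2=\sum\tilde z_i^2$, then
\begin{equation*}
\Phi(Z)-\Phi(\tilde Z)=O(\mu^{-2}/\gamma_d).
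\end{equation*}
\end{prop}
\begin{proof}
(i) For a list of zeros the integrand in Eq.(\ref{eq:tau}) is non-negative and the integral is positive. For a general list the integrand is multiplied by $\prod_{a,i}(1-z_i/\lambda_a)^{-1}=1+O(r/\mu)$. The factors $\psi(z_i)$ cancel in $g$, and (i) follows.

(ii) By Eqs.(\ref{eq:I}, \ref{eq:II}),
\begin{equation*}
g(0^{d-1};0,E)=\gamma_d-E/g(0^d;0,E).
\end{equation*}
Take $E=\epsilon\mu$, with $\epsilon$ so small that (i) holds for $d$ and $d+1$. The left side is positive, and $0<g(0^d;0,E)\leq2\gamma_{d+1}$. Hence $2\gamma_d\gamma_{d+1}\geq\epsilon\mu$.

(iii) Letting $b\to a$ in Eq.(\ref{eq:I}), we obtain
\begin{equation}
\partial_a\Phi(Y,a)=-1/g(Y;a,a). \label{eq:dPhi}
\end{equation}
Thus $\Phi$ is holomorphic on the polydisc $|z_i|<\epsilon\mu$ in $\Cplx^d$, and its first derivatives are bounded by $2/\gamma_d$. This proves the first assertion. By Cauchy's estimate the third derivatives are $O(\mu^{-2}/\gamma_d)$ on the polydisc of half the radius. The Taylor polynomial of degree two at the origin is symmetric, so it depends only on $\sum z_i$ and $\sum z_i^2$. This proves the second assertion.
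\end{proof}

\section{Generalized Darboux transformation for ladder operators} \label{sec:ladder}

Let $A$ be a ladder operator for $H$ of step $\alpha$ and order $N$, with smooth coefficients on $[x_0,\infty)$. We do not assume that the spectrum is discrete. By Eq.(\ref{eq:ladder}) the leading coefficient of $A$ is constant. After dividing by it and taking the real part, we may assume that $A$ is monic and real. Since $\alpha\neq0$, we have $N\geq1$.

A real symmetric operator which commutes with $H$ has even order and constant leading coefficient. By induction on the order, it is a polynomial in $H$. This applies to $A^*A$, because $A^*H=(H-\alpha)A^*$. Hence
\begin{equation}
A^*A=P(H),\qquad AA^*=P(H+\alpha) \label{eq:P}
\end{equation}
for a monic real polynomial $P$ of degree $N$. The second identity follows from $AA^*A=AP(H)=P(H+\alpha)A$.

To show that $A$ preserves square integrability we use the next proposition. It is proved in appendix \ref{app:wave} by the wave equation method of Chernoff \cite{Che}. Recall that a Schr\"odinger operator with real smooth potential which is bounded below on $C_0^\infty(\Rea)$ is essentially self-adjoint there.

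\begin{prop} \label{prop:wave}
Let $H$ be a Schr\"odinger operator on $\Rea$ with real smooth potential, bounded below. Let $K$ be a column vector of differential operators with smooth coefficients and $\Lambda$ a constant matrix. Suppose that the coefficients of $KH-(H+\Lambda)K$ have compact support. Then $K(H-E)^{-1}\varphi$ is square integrable for all $\varphi\in C_0^\infty(\Rea)$ and all sufficiently negative $E$.
\end{prop}

\begin{prop} \label{prop:disc}
The Dirichlet spectrum of $H$ on $(x_0,\infty)$ is discrete. There are real entire functions $c_1,c_2$ such that $c_1c_2=P$ and
\begin{equation}
A\psi(E)=c_1(E)\psi(E-\alpha),\qquad A^*\psi(E-\alpha)=c_2(E)\psi(E). \label{eq:c}
\end{equation}
\end{prop}
\begin{proof}
Extend $V$ to a smooth function on $\Rea$ which is constant near $-\infty$. A partition of unity shows that $H$ remains bounded below. Let $\chi$ be smooth, equal to $0$ near $(-\infty,x_0]$ and to $1$ near $+\infty$. Apply Proposition \ref{prop:wave} to $(K,\Lambda)=(\chi A,\alpha)$ and $(\chi A^*,-\alpha)$, with $\varphi\geq0$ and $\varphi\neq0$. To the right of the support of $\varphi$, the function $(H-E)^{-1}\varphi$ is a Weyl solution. Hence, for sufficiently negative $E$, the operators $A$ and $A^*$ exchange the Weyl solutions at $E$ and $E-\alpha$.

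On solutions at energy $E-\alpha$, the operator $A^*$ transforms the Cauchy data at $x_0$ by a matrix which is polynomial in $E$. By Eq.(\ref{eq:P}) this matrix is invertible if $P(E)\neq0$. So $m(E)$ is a fractional linear function of $m(E-\alpha)$ with polynomial coefficients. This relation continues $m$ meromorphically from a left half-plane to $\Cplx$, and the spectrum is discrete.

We can now choose $\psi$ as in section \ref{sec:GDT}. The Wronskian of $A\psi(E)$ and $\psi(E-\alpha)$ is entire in $E$ and vanishes on a half-line, so it vanishes identically. This gives $c_1$, and $c_2$ is obtained in the same way. Finally $c_1c_2=P$ by Eq.(\ref{eq:P}).
\end{proof}

Let $Z_1$ be the list of zeros of $c_1$, and let $Z_2+\alpha$ be the list of zeros of $c_2$, both with multiplicities. These lists are invariant under complex conjugation. Set $d_1=|Z_1|$ and $d_2=|Z_2|$, so that $d_1+d_2=N$. We call
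\begin{equation*}
M=d_1-d_2
\end{equation*}
the index of $A$ at $+\infty$.

\begin{prop} \label{prop:close}
For large $x$ we have $A=(-1)^{d_2}L_{Z_2}^*L_{Z_1}$. There is a real constant $x_*$ such that, for every list $Y$ and all large $x$,
\begin{equation}
\Phi(Z_1,Y+\alpha)-\Phi(Z_2,Y)=\frac{\alpha}{2}(x-x_*). \label{eq:close}
\end{equation}
\end{prop}
\begin{proof}
By Proposition \ref{prop:est} (i), the Wronskian of a fixed list has no zeros for large $x$. Write $L=L_{Z_1}$ and $P=P_1P_2$, where $P_i$ is the monic polynomial with the same zeros as $c_i$. By Eq.(\ref{eq:c}) the operator $A$ annihilates $U_{Z_1}$. Hence $A=BL$ for a monic operator $B$ of order $d_2$.

The operator $L^*L$ is real and symmetric and commutes with $H$, so it is a monic polynomial in $H$ of degree $d_1$. It annihilates $U_{Z_1}$, on which $H$ has minimal polynomial $P_1$. Hence $L^*L=P_1(H)$. Now $L^*B^*A=A^*A=L^*LP_2(H)$ gives $B^*A=LP_2(H)$. We apply this to $\psi(E)$, use Eq.(\ref{eq:psiZ}) and divide by $c_1(E)$. The result is
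\begin{equation*}
B^*\psi(E-\alpha)=c_2(E)\psi_{Z_1}(E).
\end{equation*}
Thus $B^*$ annihilates $U_{Z_2}$, and $B^*=(-1)^{d_2}L_{Z_2}$. Using Eq.(\ref{eq:psiZ}) again, we obtain
\begin{equation}
\psi_{Z_2}(E-\alpha)=h(E)\psi_{Z_1}(E), \label{eq:h}
\end{equation}
where $h=(-1)^{d_2}c_2/P_2$ is entire and has no zeros. It follows that $H_{Z_1}=H_{Z_2}+\alpha$, which is Eq.(\ref{eq:close}) for the empty list. By Eqs.(\ref{eq:comp}, \ref{eq:h}), the functions $W(Z_1,Y+\alpha)/W(Z_1)$ and $W(Z_2,Y)/W(Z_2)$ differ by a constant factor. So the left side of Eq.(\ref{eq:close}) does not depend on $Y$.
\end{proof}

\section{Asymptotics of the potential} \label{sec:asym}

The operator $A^2$ is a ladder operator of step $2\alpha$ and index $2M$, because its multipliers in Eq.(\ref{eq:c}) are $c_i(E)c_i(E-\alpha)$. Passing to $A^2$ changes neither the sign of $M$ nor the ratio $M/\alpha$. So in Propositions \ref{prop:M}--\ref{prop:u} we assume that $M$ is even. We also translate $x$ so that $x_*=0$. All estimates refer to $x\to+\infty$.

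Apply Eq.(\ref{eq:close}) to $Y=0^{k+1}$ and $Y=0^{k-1}$ and subtract. By Eq.(\ref{eq:II}) and Proposition \ref{prop:est} (i), we obtain the approximate periodicity
\begin{equation}
\gamma_{d_1+k}=\gamma_{d_2+k}\,(1+O(1/\mu))\qquad (k\geq1). \label{eq:per}
\end{equation}

\begin{prop} \label{prop:M}
The index $M$ is positive.
\end{prop}
\begin{proof}
By Eqs.(\ref{eq:close}, \ref{eq:per}) and Proposition \ref{prop:est} (iii),
\begin{equation*}
\Phi_{d_1+k}-\Phi_{d_2+k}=\alpha x/2+O(1/\gamma_{d_1+k})\qquad (k=1,2).
\end{equation*}
If $M=0$, then $\gamma_{d_1+1}$ and $\gamma_{d_1+2}$ are $O(1/x)$, which contradicts Proposition \ref{prop:est} (ii). If $M\leq-2$, the sum of the two relations is
\begin{equation*}
-\sum_{j=d_1+2}^{d_2+1}\gamma_j=\alpha x+O\left(\frac1{\gamma_{d_1+1}}+\frac1{\gamma_{d_1+2}}\right)
=\alpha x+O\left(\frac{\gamma_{d_1+2}+\gamma_{d_1+3}}{\mu}\right).
\end{equation*}
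This is impossible, since the $\gamma_j$ are positive and $\mu\to\infty$.
\end{proof}

Set $\beta=\alpha/M$. We now replace $A$ by a chain of $M$ steps with equally spaced real energies.

\begin{prop} \label{prop:g}
There are positive functions $g_j=\gamma_{d_2+1+j}(1+O(1/\mu))$ $(j=1,\dots,M)$ such that, with $S=\sum_j1/g_j$,
\begin{equation}
\sum_{j=1}^Mg_j=\alpha x+O(\mu^{-2}S),\qquad \sum_{j=1}^M\frac{g_j'}{g_j}=\beta S+O(\mu^{-2}S). \label{eq:g}
\end{equation}
\end{prop}
\begin{proof}
Let $p_1$ and $p_2$ denote the sum of a list and the sum of its squares. Set $z_j=z_0+j\beta$, and choose first $z_0\in\Rea$ and then $w\in\Rea$ so that
\begin{equation*}
\sum_{j=1}^Mz_j=p_1(Z_1)-p_1(Z_2)+\alpha,\qquad \sum_{j=1}^Mz_j^2=p_2(Z_1)-p_2(Z_2)+2\alpha w+\alpha^2 .
\end{equation*}
Then the lists $(Z_2,w,z_1,\dots,z_M)$ and $(Z_1,w+\alpha)$ have the same length and the same values of $p_1$ and $p_2$. This remains true if we append $z_{M+1}=z_1+\alpha$ to both.

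Set $\Psi_j=\Phi(Z_2,w,z_1,\dots,z_j)$ for $0\leq j\leq M+1$, and $g_j=\Psi_{j+1}-\Psi_{j-1}$. These functions are real. The stated relation to $\gamma_{d_2+1+j}$ follows from Eq.(\ref{eq:II}) and Proposition \ref{prop:est} (i). In particular $1/\gamma_{d_1+1}=O(1/g_M)$, and $1/\gamma_{d_1+2}=O(1/g_1)$ by Eq.(\ref{eq:per}). Hence Proposition \ref{prop:est} (iii) and Eq.(\ref{eq:close}), with $Y=(w)$ and $Y=(w,z_1)$, give
\begin{equation*}
\Psi_M-\Psi_0=\alpha x/2+O(\mu^{-2}S),\qquad \Psi_{M+1}-\Psi_1=\alpha x/2+O(\mu^{-2}S).
\end{equation*}
The sum of the two left sides is $\sum g_j$. By Eq.(\ref{eq:III}) we have $g_j'/g_j=\Psi_{j+1}-2\Psi_j+\Psi_{j-1}+\beta/g_j$. So the second left side minus the first is $\sum g_j'/g_j-\beta S$.
\end{proof}

\begin{prop} \label{prop:down}
(i) Let $j\geq2$. If $\gamma_j=\beta x+o(x)$ (resp. $\gamma_j=\beta x+O(1)$), then the same holds for $\gamma_{j-1}$.\\
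(ii) If $\gamma_1=\beta x+o(x)$, then $1/\mu=O(x^{-2})$.
\end{prop}
\begin{proof}
(i) By Eq.(\ref{eq:ref}), the function $v=1/(\gamma_{j-1}\gamma_j)$ satisfies $v'=-\gamma_jv+1/\gamma_j$. Hence $q=\beta^2x^2v-1$ satisfies
\begin{equation*}
q'=-\left(\gamma_j-\frac2x\right)q+\left(\frac{\beta^2x^2}{\gamma_j}-\gamma_j+\frac2x\right).
\end{equation*}
The first bracket is asymptotic to $\beta x$, and the second is $o(x)$ (resp. $O(1)$). Variation of constants gives $q=o(1)$ (resp. $q=O(1/x)$), which proves (i).

(ii) Let $x$ be large, $\varphi\in C_0^\infty(x,\infty)$ and $h=\varphi'+\Phi_1\varphi$. By Eq.(\ref{eq:ref}) we have $\langle H\varphi,\varphi\rangle=\|h\|^2$ and
\begin{equation*}
\varphi(y)=\int_x^y\left(\frac{\gamma_1(y)}{\gamma_1(t)}\right)^{1/2}\exp\left(-\frac12\int_t^y\gamma_1\right)h(t)\,dt .
\end{equation*}
The kernel is at most $2e^{-\beta x(y-t)/5}$. Hence $\|\varphi\|\leq10\|h\|/(\beta x)$, and $\mu(x)\geq\beta^2x^2/100$.
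\end{proof}

The next proof uses the product of the $g_j$, which is a first integral of the related Lotka-Volterra system \cite{Ito}.

\begin{prop} \label{prop:gamma}
We have $\gamma_j=\beta x+O(1)$ for every $j\geq1$.
\end{prop}
\begin{proof}
Since $M\geq2$, Proposition \ref{prop:est} (ii) gives $S=O(\mu^{-1}\sum g_j)$. Hence $\sum g_j=M\beta x(1+o(1))$ by Eq.(\ref{eq:g}). Let $G=(g_1\cdots g_M)^{1/M}$. The inequality of arithmetic and geometric means gives $GS\geq M$, and so
\begin{equation*}
G'=\frac{GS}{M}(\beta+o(1))\geq\beta+o(1).
\end{equation*}
Thus $G\geq\beta x(1+o(1))$. For $y_j=g_j/(\beta x)$ we conclude that $\sum(y_j-1-\log y_j)\leq o(1)$. Every term is non-negative, so $y_j\to1$. Proposition \ref{prop:down} now gives $1/\mu=O(x^{-2})$, and both error terms in Eq.(\ref{eq:g}) are $O(x^{-5})$.

Set $s=\sum(y_j-1)^2$ and $\delta=-\sum\log y_j$. By Eq.(\ref{eq:g}) we have $\sum(y_j-1)=O(x^{-6})$ and
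\begin{align*}
\delta&=\frac s2+O(s^{3/2})+O(x^{-6}),\\
\delta'&=-\frac1x\sum_j\left(\frac1{y_j}-1\right)+O(x^{-5})=-\frac{s+O(s^{3/2})}{x}+O(x^{-5}).
\end{align*}
For large $x$ the function $D=\delta+x^{-3}$ is therefore positive, and it satisfies
\begin{equation*}
s\leq3D,\qquad D'\leq-\frac{2D}{x}\left(1-C\sqrt D\right)
\end{equation*}
with a constant $C$. Since $D\to0$, we first get $D=O(1/x)$. Then $\sqrt D/x$ is integrable, and we get $D=O(x^{-2})$. Hence $g_j=\beta x+O(1)$, and the proposition holds for the indices $d_2+2,\dots,d_1+1$. It extends to larger indices by Eq.(\ref{eq:per}), and to smaller ones by Proposition \ref{prop:down} (i).
\end{proof}

To reach the potential itself we need two derivatives.

\begin{prop} \label{prop:u}
We have $u_j=O(1)$ and $u_j'=O(x)$ for every $j\geq1$.
\end{prop}
\begin{proof}
For a list $Z$ of length $d$ set $\eta(Z)=\Phi(Z)-\Phi_d$. The following estimates are uniform for $Z$ in bounded sets. Integrating Eq.(\ref{eq:dPhi}) along the segment from $0^d$ to $Z$, we write $\eta(Z)$ as a finite sum of integrals of functions $1/g$, with bounded weights independent of $x$. Here $g=g(Y;a,a)$ and $|Y|=d-1$. Propositions \ref{prop:est} (i) and \ref{prop:gamma} give $1/g=O(1/x)$, so
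\begin{equation}
\eta(Z)=O(1/x). \label{eq:eta}
\end{equation}
By Eq.(\ref{eq:III}),
\begin{equation}
g'/g=u_d+\eta(Y,a,a)-2\eta(Y,a)+\eta(Y). \label{eq:gu}
\end{equation}

Let $J=\{d_2+1,d_2+3,\dots,d_1-1\}$ and $u=u_{d_2+1}$. Eq.(\ref{eq:close}) for the empty list reads
\begin{equation}
\sum_{j\in J}\gamma_j=\alpha x/2-\eta(Z_1)+\eta(Z_2). \label{eq:J}
\end{equation}
By Eq.(\ref{eq:ref}) we have $u_j+u_{j+1}=O(1)$. Hence $u_j=\pm u+O(1)$ for all $j$, with the plus sign for $j\in J$. Eq.(\ref{eq:gu}) gives $\eta(Z)'=O((1+|u|)/x)$. The derivative of Eq.(\ref{eq:J}) then shows that $u\sum_J\gamma_j=O(x)+O(|u|/x)$, and so $u=O(1)$.

It follows that $\eta(Z)'=O(1/x)$, $\gamma_j'=O(x)$ and $u_j'=\pm u'+O(x)$, with the same signs as before. From $(1/g)''=((g'/g)^2-(g'/g)')/g$ and Eq.(\ref{eq:gu}) we get $\eta(Z)''=O(1+|u'|/x)$. The second derivative of Eq.(\ref{eq:J}) is
\begin{equation*}
\sum_{j\in J}\gamma_j(u_j'+u_j^2)=O(1+|u'|/x).
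\end{equation*}
Hence $u'\sum_J\gamma_j=O(x^2)+O(|u'|/x)$, and so $u'=O(x)$.
\end{proof}

By Eq.(\ref{eq:ref}) and the last two propositions, $\Phi_1=\beta x/2+O(1)$ and $\Phi_1'=O(x)$. Therefore $V=\beta^2x^2/4+O(x)$. By Eq.(\ref{eq:eta}) we also have $\Phi(E)=\beta x/2+O(1)$ for every $E$. These statements are not affected by a translation of $x$ or by the passage from $A^2$ back to $A$. We have proved the main theorem.

\begin{thm} \label{thm:main}
Let $V$ be real and smooth on $[x_0,\infty)$, and let $H=-\partial^2+V$ be bounded below on $C_0^\infty(x_0,\infty)$. Suppose that $H$ has a ladder operator of step $\alpha>0$ and order $N$. Then its index $M$ satisfies $1\leq M\leq N$ and $M\equiv N\pmod2$. As $x\to+\infty$ we have, for every fixed $E$,
\begin{equation*}
V(x)=\frac{\alpha^2x^2}{4M^2}+O(x),\qquad \frac{\psi'(x,E)}{\psi(x,E)}=-\frac{\alpha x}{2M}+O(1).
\end{equation*}
\end{thm}

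\begin{cor} \label{cor:line}
If the assumptions of Theorem \ref{thm:main} hold on $\Rea$, then there are positive integers $M_\pm\leq N$ such that $V=\alpha^2x^2/(4M_\pm^2)+O(|x|)$ as $x\to\pm\infty$. The spectrum of $H$ in $L^2(\Rea)$ is the union of a finite set and finitely many arithmetic progressions of difference $\alpha$.
\end{cor}
\begin{proof}
Apply the theorem to $V(x)$ and $V(-x)$. The spectrum is then discrete. By Eq.(\ref{eq:c}) at both ends, if $P(E)\neq0$, then $E$ is an eigenvalue if and only if $E-\alpha$ is one. Since $H$ is bounded below, the last assertion follows.
\end{proof}

\section{Periodic dressing chain} \label{sec:chain}

We call a solution of Eq.(\ref{eq:chain}) regular on an interval if it is real and smooth there. In this section we use the notation of Eq.(\ref{eq:Hj}) and write $g_j=f_j+f_{j+1}$. Then
\begin{equation}
g_j'=(f_{j+1}-f_j)g_j+\alpha_j,\qquad (g_1+\dots+g_N)'=\alpha . \label{eq:gchain}
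\end{equation}
The first result holds for every $N$ and for $\alpha_j$ of any signs, provided that $\alpha>0$.

\begin{thm} \label{thm:signs}
For every solution of Eq.(\ref{eq:chain}) which is regular on $[x_0,\infty)$, there are signs $\sigma_j=\pm1$ such that $M=\sigma_1+\dots+\sigma_N\geq1$ and
\begin{equation*}
f_j=\sigma_j\frac{\alpha x}{2M}+O(1),\qquad V_j=\frac{\alpha^2x^2}{4M^2}+O(x)\qquad (x\to+\infty).
\end{equation*}
If $M<N$, then some $g_j$ is $O(1/x)$ and has the sign of $-\alpha_j$ on $[x_0,\infty)$.
\end{thm}
\begin{proof}
We have $H_j\geq E_j$, and $A_{j+N-1}\cdots A_j$ is a ladder operator for $H_j$. Let $\psi_j(E)$ be the entire Weyl solution of $H_j$, chosen so that $\psi_{j+N}(E)=\psi_j(E-\alpha)$.

Extend $f_j$ smoothly to $\Rea$. The identity $\|A_j\varphi\|^2=\langle A_j^*A_j\varphi,\varphi\rangle$ on the core $C_0^\infty(\Rea)$ shows that $A_j$ maps the domain of $A_j^*A_j$ into $L^2$. We apply this to a Weyl solution cut off on the left, and we argue in the same way for $A_j^*$. This gives entire functions $a_j,b_j$ such that
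\begin{equation*}
A_j\psi_j(E)=a_j(E)\psi_{j+1}(E),\quad A_j^*\psi_{j+1}(E)=b_j(E)\psi_j(E),\quad a_jb_j=E-E_j .
\end{equation*}
Set $\sigma_j=1$ if $a_j(E_j)=0$, and $\sigma_j=-1$ if $b_j(E_j)=0$. The index of each of the ladder operators is then $M=\sum\sigma_j$. At $E=E_j$ we have $f_j=-\psi_j'/\psi_j$ in the first case and $f_j=\psi_{j+1}'/\psi_{j+1}$ in the second. So the asymptotics follow from Theorem \ref{thm:main}.

If $M<N$, both signs occur, and there is $j$ with $\sigma_j=-1$ and $\sigma_{j+1}=1$. Then $g_j$ is bounded and $f_{j+1}-f_j=\alpha x/M+O(1)$. The only bounded solution of the linear equation for $g_j$ in Eq.(\ref{eq:gchain}) is
\begin{equation*}
g_j(x)=-\alpha_j\int_x^\infty\exp\left(-\int_x^t(f_{j+1}-f_j)\right)dt ,
\end{equation*}
and the last assertion follows.
\end{proof}

For example, $(f_1,f_2,f_3)=(x,x,-x)$ is a solution with $(\alpha_1,\alpha_2,\alpha_3)=(2,0,0)$, and it has $M=1$.

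In the rest of this section $N\geq3$ is odd. Then $(f_j)\mapsto(g_j)$ is a linear isomorphism and
\begin{equation*}
f_{j+1}-f_j=g_{j+1}-g_{j+2}+\dots-g_{j+N-1}.
\end{equation*}
Thus Eq.(\ref{eq:gchain}) is an autonomous polynomial system on $\Rea^N$. Its divergence is $\sum(f_{j+1}-f_j)=0$, so its flow preserves volume.

\begin{prop} \label{prop:osc}
Suppose that a solution is regular on $[x_0,\infty)$, that $M=N$, and that $x$ is translated so that $\sum f_j=\alpha x/2$. Then Eq.(\ref{eq:osc}) holds as $x\to+\infty$.
\end{prop}
\begin{proof}
Set $\beta=\alpha/N$ and $\zeta=e^{2\pi i/N}$. In this proof the indices $k,l,m,p,q$ run over the non-zero residues modulo $N$. Write
\begin{equation*}
f_j=\frac{\beta x}2+\sum_ke_k\zeta^{jk},\qquad E_j-j\beta=\mathrm{const}+\sum_kb_k\zeta^{jk}.
\end{equation*}
The functions $e_k$ are bounded by Theorem \ref{thm:signs}. Since $(\zeta^k-1)/(\zeta^k+1)=it_k$, Eq.(\ref{eq:chain}) becomes
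\begin{equation}
e_k'=it_k\Bigl(\beta xe_k+\sum_{l+m=k}e_le_m+b_k\Bigr). \label{eq:ek}
\end{equation}
For large $x$ we introduce bounded functions $v_k$, with $v_{-k}=\bar v_k$, by the near-identity substitution
\begin{equation*}
e_k=v_k+\frac{Q_k}{x},\qquad Q_k=-\frac1\beta\Bigl(b_k+\sum_{p+q=k}\frac{v_pv_q}{t_pt_q}\Bigr).
\end{equation*}
By the addition formula $t_{p+q}(1-t_pt_q)=t_p+t_q$, the terms of order $x^0$ in Eq.(\ref{eq:ek}) cancel. We are left with
\begin{equation}
v_k'=i\beta t_kxv_k+\frac{2it_k}{x}\sum_{l+m=k}v_lQ_m+O(x^{-2}). \label{eq:vk}
\end{equation}

The sum consists of monomials $v_l$ with $l\neq k$, and of monomials $v_lv_pv_q$ with $l+p+q=k$ and $p+q\neq0$. Assign to them the frequencies $t_l$ and $t_l+t_p+t_q$. A monomial $T$ of frequency $t$ satisfies $(x^{-2}T)'=i\beta tx^{-1}T+O(x^{-3})$. If $t\neq t_k$, we can therefore remove $T$ from Eq.(\ref{eq:vk}) by adding a constant multiple of $x^{-2}T$ to $v_k$. This removes all linear monomials. The identity
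\begin{equation*}
\tan(a+b+c)-\tan a-\tan b-\tan c=\frac{\sin(a+b)\sin(b+c)\sin(c+a)}{\cos a\cos b\cos c\cos(a+b+c)}
\end{equation*}
shows that a cubic monomial remains only if $p=-l$ or $q=-l$. Both conditions hold when $p=q=k=-l$. So the remaining part of $\sum v_lv_pv_q/(t_pt_q)$ is
\begin{equation*}
-2\sum_{l\neq k}\frac{|v_l|^2v_k}{t_lt_k}-\frac{|v_k|^2v_k}{t_k^2}=\frac{|v_k|^2v_k}{t_k^2},
\end{equation*}
where we used $\sum_l|v_l|^2/t_l=0$. After this change of $v_k$ by $O(x^{-2})$ we have
\begin{equation*}
v_k'=i\left(\beta t_kx-\frac{2|v_k|^2}{\beta t_kx}\right)v_k+O(x^{-2}).
\end{equation*}
Hence $(|v_k|^2)'=O(x^{-2})$, and $|v_k|^2=r_k^2/4+O(1/x)$ for some $r_k\geq0$. Substituting this and integrating once more, we obtain
\begin{equation*}
v_k=\frac{r_k}2\exp i\left(\frac{\beta t_k}2x^2-\frac{r_k^2}{2\beta t_k}\log x+\theta_k\right)+O(1/x).
\end{equation*}
Since $e_k=v_k+O(1/x)$, this is Eq.(\ref{eq:osc}).
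\end{proof}

By Eq.(\ref{eq:ek}), the potentials of such a solution satisfy
\begin{equation}
V_j=\frac{\alpha^2x^2}{4N^2}+\frac{\alpha x}{N}\sum_k(1-it_k)e_k\zeta^{jk}+O(1). \label{eq:Vosc}
\end{equation}
The frequencies $t_k$ are distinct and non-zero. Hence the sum has no limit unless all $r_k$ vanish.

\begin{prop} \label{prop:null}
Consider the solutions which are regular on $[x_0,\infty)$ and for which either $M<N$, or $M=N$ and some $r_k$ vanishes. Their values at $x_0$ form a set of measure zero in $\Rea^N$.
\end{prop}
\begin{proof}
For such a solution, one of finitely many non-zero linear forms $\ell$ in $(f_j)$ is $O(1/x)$. It is some $g_j$ in the first case, and the real part of $\sum_jf_j\zeta^{-jk}$ in the second. Fix $\ell$, the signs $\sigma_j$ and a positive integer $C$. Consider the solutions such that $|f_j-\sigma_j\alpha x/(2M)|\leq C$ and $|\ell|\leq C/x$ for all $j$ and all $x\geq C$. Their values at a large point $x$ lie in a set of volume $O(1/x)$. The flow preserves volume, so their values at $x_0$ form a null set. By Theorem \ref{thm:signs}, countably many such sets suffice.
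\end{proof}

We can now prove the conjecture. The argument for the spectrum in (iii) is that of \cite{VS}.

\begin{thm} \label{thm:VS}
Let $N\geq3$ be odd and $\alpha_1,\dots,\alpha_N>0$. Let $\mathcal R\subset\Rea^N$ be the set of values at $x=0$ of the solutions of Eq.(\ref{eq:chain}) which are regular on $\Rea$. Let $\Omega\subset\mathcal R$ be the subset on which every function $f_j+f_{j+1}$ has a real zero.\\
(i) The set $\Omega$ is open in $\Rea^N$ and contains the origin, and $\mathcal R\setminus\Omega$ has measure zero.\\
(ii) A solution in $\mathcal R$ satisfies Eq.(\ref{eq:VS}) if and only if it belongs to $\Omega$. For almost every solution in $\Omega$, the term $O(|x|)$ cannot be replaced by $o(|x|)$, even after a translation of $x$.\\
(iii) For a solution in $\Omega$, the spectrum of $H_j$ in $L^2(\Rea)$ is $\{E_j,E_{j+1},E_{j+2},\dots\}$. It consists of $N$ arithmetic progressions of difference $\alpha$.
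\end{thm}
\begin{proof}
By Eq.(\ref{eq:gchain}), if $g_j$ is non-negative at a point, then it is positive to the right of that point. If all $g_j$ are non-negative at a point, then from there on they are bounded by their sum, which is linear in $x$. The solution is then regular up to $+\infty$, and $M=N$ by the last assertion of Theorem \ref{thm:signs}. Conversely, if $M=N$, then all $g_j$ tend to $+\infty$. The symmetry $f_j(x)\mapsto-f_j(-x)$ of Eq.(\ref{eq:chain}) gives the corresponding statements at $-\infty$.

Hence $\Omega$ consists exactly of the regular solutions with $M=N$ at both ends. It is also the set of solutions for which all $g_j$ are negative at some point $x_-<0$ and all $g_j$ are positive at some point $x_+>0$. This condition is open, and it holds for the solution with $g_j(0)=0$ for all $j$. Now (i) and (ii) follow from Theorem \ref{thm:signs}, Proposition \ref{prop:null} and Eq.(\ref{eq:Vosc}).

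For a solution in $\Omega$, the function $\exp(-\int f_j)$ is square integrable, so $E_j$ is an eigenvalue of $H_j$. The operators $A_j^*A_j$ and $A_jA_j^*$ have the same spectrum away from zero \cite{Dei}, and $H_{j+1}\geq E_{j+1}>E_j$. So the spectrum of $H_j$ is the union of $\{E_j\}$ and the spectrum of $H_{j+1}$. Since $H_{j+k}\geq E_{j+k}\to\infty$, we obtain (iii).
\end{proof}

\section{Superintegrable systems} \label{sec:super}

Let $H_i=-\partial_i^2+V_i(x_i)$ $(i=1,\dots,n)$ be Schr\"odinger operators on $\Rea$ with real smooth potentials. We assume that they are bounded below and have discrete spectrum. It is well known that products of ladder operators give integrals of $H_1+\dots+H_n$ (see \cite{MSW}). We prove the converse. For an ordinary differential operator $K$ with smooth coefficients, write $\ad_iK=KH_i-H_iK$.

\begin{prop} \label{prop:K}
Fix $i$ and $m$. Let $\mathcal K_i$ be the space of operators $K$ such that $\ad_i^kK$ has order at most $m$ for all $k\geq0$. Then $\mathcal K_i$ is finite-dimensional, and $\ad_i$ is diagonalizable on it with real eigenvalues.
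\end{prop}
\begin{proof}
If $K$ has order $l$ and leading coefficient $a$, then the coefficient of $\partial^{l+k}$ in $\ad_i^kK$ is $2^ka^{(k)}$. For $K\in\mathcal K_i$ the function $a$ is therefore a polynomial of degree at most $m-l$. Hence $\dim\mathcal K_i<\infty$.

Write $H=H_i$, and apply Proposition \ref{prop:wave} to a basis of $\mathcal K_i$. Suppose that $C\in\mathcal K_i$ is non-zero and $CH=(H+\lambda)C$. Choose $\varphi\in C_0^\infty(\Rea)$ with $C\varphi\neq0$. For sufficiently negative $E$, the function $C(H-E)^{-1}\varphi$ is square integrable and is mapped to $C\varphi$ by $H+\lambda-E$. Hence
\begin{equation*}
C(H-E)^{-1}\varphi=(H+\lambda-E)^{-1}C\varphi .
\end{equation*}
Both sides are meromorphic in $E$ with values in distributions, so they agree for all $E$. The left side has only real poles. The right side has a pole in $\lambda+\Rea$, since the eigenfunctions of $H$ are complete. Thus $\lambda$ is real.

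If moreover $KH=(H+\lambda)K+C$ for some $K\in\mathcal K_i$, the same argument gives
\begin{equation*}
K(H-E)^{-1}\varphi=(H+\lambda-E)^{-1}K\varphi-(H+\lambda-E)^{-2}C\varphi .
\end{equation*}
The right side has a double pole and the left side has none. So there are no non-trivial Jordan blocks.
\end{proof}

\begin{thm} \label{thm:super}
A differential operator $X$ on $\Rea^n$ with smooth coefficients commutes with $H_1+\dots+H_n$ if and only if it is a finite sum of products $K_1\cdots K_n$, where $K_i$ acts in the variable $x_i$ and
\begin{equation*}
K_iH_i=(H_i+\lambda_i)K_i,\qquad \lambda_i\in\Rea,\qquad \lambda_1+\dots+\lambda_n=0 .
\end{equation*}
If such an operator $X$ does not commute with $H_i$, then $H_i$ has a ladder operator, and Corollary \ref{cor:line} applies to it. For $n=2$ there are in this case a number $\alpha>0$ and positive integers $M_{i,\pm}$ such that
\begin{equation*}
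V_i(x)=\frac{\alpha^2x^2}{4M_{i,\pm}^2}+O(|x|)\qquad (x\to\pm\infty,\ i=1,2).
\end{equation*}
\end{thm}
\begin{proof}
The products clearly commute with $\sum H_i$. Conversely, let $X$ commute with $\sum H_i$ and have order $m$. The maps $\ad_i$ commute with each other, so $\ad_i^kX=(-\sum_{l\neq i}\ad_l)^kX$. This operator has order at most $m$ in $\partial_i$. Hence $X=\sum_aK^{(a)}X_a$, where $K^{(a)}$ runs over a basis of $\mathcal K_1$ and the $X_a$ are operators in the other variables. Repeating this step for the $X_a$, we find $X\in\mathcal K_1\otimes\dots\otimes\mathcal K_n$.

Expand $X$ in products of the eigenvectors given by Proposition \ref{prop:K}. Only terms with $\sum\lambda_i=0$ occur. If $\ad_iX\neq0$, some term has $\lambda_i\neq0$, and then $K_i$ or $K_i^*$ is a ladder operator of step $|\lambda_i|$. For $n=2$ we have $|\lambda_1|=|\lambda_2|$, which gives the last assertion.
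\end{proof}

\appendix
\section{A formula for Wronskians} \label{app:W}

We prove Eq.(\ref{eq:tau}). By the differential equation, the derivatives $\psi^{(2a)}(z)$ and $\psi^{(2a+1)}(z)$ equal $(-z)^a\psi(z)$ and $(-z)^a\psi'(z)$, up to combinations of the earlier terms of the sequence $\psi,\psi',z\psi,z\psi',\dots$. The coefficients of these combinations do not depend on $z$. Hence $\Wr(\psi(z_1),\dots,\psi(z_d))$ is $\pm\prod\psi(z_i)$ times the determinant whose columns are the functions
\begin{equation*}
1,\ z,\ \dots,\ z^{d-k-1},\quad m(z),\ zm(z),\ \dots,\ z^{k-1}m(z),
\end{equation*}
evaluated at $z_1,\dots,z_d$.

First restrict the measure in Eq.(\ref{eq:m}) to a bounded interval. Then $z^bm(z)$ differs from $\int\lambda^b(\lambda-z)^{-1}d\rho(\lambda)$ by a polynomial of degree at most $b\leq d-k-1$, which does not affect the determinant. The Cauchy-Vandermonde determinant with columns $1,\dots,z^{d-k-1}$ and $(\lambda_a-z)^{-1}$ $(a=1,\dots,k)$ equals
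\begin{equation*}
\pm\frac{\prod_{i<j}(z_j-z_i)\prod_{a<b}(\lambda_b-\lambda_a)}{\prod_{a,i}(\lambda_a-z_i)} .
\end{equation*}
We multiply it by $\prod\lambda_a^{a-1}$, integrate, and symmetrize in the $\lambda_a$. This gives the integral in Eq.(\ref{eq:tau}). Its integrand is $O(\prod(1+\lambda_a^2)^{-1})$, so the restriction on $\rho$ is removed by dominated convergence.

We have obtained Eq.(\ref{eq:tau}) up to a sign which depends only on $d$. The computation does not use discreteness of the spectrum, so the sign can be read off from the case $V=0$. There $\psi(-\kappa^2)=e^{-\kappa x}$ and $W(Z)/\prod\psi(z_i)=\prod_{i<j}(\kappa_i+\kappa_j)^{-1}>0$. Hence the sign is plus.

\section{Proof of Proposition \ref{prop:wave}} \label{app:wave}

Adding a constant to $H$ does not change $B=KH-(H+\Lambda)K$, so we may assume $H\geq1$. The function $u(t)=\cos(t\sqrt H)\varphi$ solves $u_{tt}+Hu=0$ with data $(\varphi,0)$. It is smooth, and by finite speed of propagation it is supported within distance $|t|$ of the support of $\varphi$. We have $\|H^ku(t)\|\leq\|H^k\varphi\|$ for all $k$. The coefficients of $B$ have compact support, so local elliptic estimates show that $\|Bu(t)\|$ is bounded.

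The vector $v=Ku$ is smooth, has compact support for each $t$, and satisfies $v_{tt}+Hv=-\Lambda v-Bu$. Its energy $e=\|v_t\|^2+\langle Hv,v\rangle$ obeys
\begin{equation*}
e'\leq(\|\Lambda\|+1)e+\|Bu\|^2 .
\end{equation*}
Hence $\|v(t)\|=O(\exp(ct))$ with $c=(\|\Lambda\|+1)/2$. For $\kappa>c$ we have, in the sense of distributions,
\begin{equation*}
K(H+\kappa^2)^{-1}\varphi=\frac1\kappa\int_0^\infty\exp(-\kappa t)\,v(t)\,dt ,
\end{equation*}
and the integral converges in $L^2$. This proves the proposition.

\end{document}
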